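\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\C}{\mathbb{C}}
\newcommand{\wC}{\widehat{\mathbb{C}}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\title[Blow-up rates of the Lyapunov exponent]{Singular perturbations of rational maps and blow-up rates of the Lyapunov exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Along a meromorphic family of rational maps $f_t$ over a punctured disk, the Lyapunov exponent grows like $\eta\log(1/|t|)$ for some $\eta\geq0$. For polynomials this rate is always rational. We show that for rational maps it can be any positive real number. More precisely, in each degree $d\geq3$ every sufficiently large real number is a rate, and for $d\geq7$ every $\eta\geq100/d$ is the rate of a stable family. Degree two behaves differently: the rates of quadratic families form an uncountable set of Lebesgue measure zero.
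\end{abstract}

\maketitle

\section{Introduction}

A rational map $f:\wC\to\wC$ of degree $d\geq2$ has a unique measure of maximal entropy $\mu_f$, which is supported on the Julia set. Its Lyapunov exponent is
$$L(f)=\int\log\|Df\|\,d\mu_f,$$
where the derivative is measured in the spherical metric. This number is positive and invariant under M\"obius conjugacy. As a function of $f$ it is plurisubharmonic, and it is pluriharmonic precisely on stable families \cite{DeM03}.

We are interested in the growth of $L$ when the map degenerates. A \emph{meromorphic family of degree $d$} is a family $f_t$ of rational maps of degree $d$, defined for $0<|t|<r$, whose coefficients are holomorphic in $t$ and have at most a pole at $t=0$. DeMarco \cite{DeM16} proved that for any such family the limit
\begin{equation}\label{eq:eta}
\eta(f)=\lim_{t\to0}\frac{L(f_t)}{\log(1/|t|)}
\end{equation}
exists. We call it the \emph{blow-up rate} of the family, and we write $\E_d\subset[0,\infty)$ for the set of blow-up rates in degree $d$. Favre \cite{Fa} identified $\eta(f)$ with the Lyapunov exponent of the non-archimedean rational map which the family defines over $\C((t))$.

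It is natural to ask whether $\eta(f)$ is always a rational number, as the orders of growth of Puiseux series are. Favre and Gauthier \cite{FG} showed that this is so for polynomials, and that in this case $L(f_t)-\eta\log(1/|t|)$ extends continuously to $t=0$. DeMarco and Okuyama \cite{DO} found families of rational maps for which this difference is unbounded. The rate itself is, up to a rational number, minus a sum of local canonical heights of the critical points. Such a height is rational at points of the non-archimedean Fatou set (see \cite{DG,DM}). On the other hand, DeMarco and Ghioca \cite{DG} discovered that it can be irrational at formal power series in the non-archimedean Julia set, where it is given by an expansion in base $d$ whose digits are read from the itinerary of the point. This does not by itself give an irrational rate. For that the point has to be critical, so it depends on the map, and all the series have to converge. We are not aware of any earlier example of a meromorphic family on $\wC$ with an irrational rate.

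In this paper we answer the rationality question for meromorphic families in every degree, and we determine in which degrees $\E_d$ contains an interval. Our examples are singular perturbations, that is, maps obtained by adding small poles to a given map, in the spirit of McMullen \cite{McM}. They have the form
\begin{equation}\label{eq:family}
f_{t,u}(z)=g_u(z)+\sum_{i=1}^{r}\frac{t^{k_i}}{z-a_i}.
\end{equation}
Each pole creates a contracting inverse branch. We choose the auxiliary parameter $u=u(t)$ so that several free critical points follow prescribed itineraries through these branches. One critical point gives a Cantor set of rates. Enough of them together give an interval.

\begin{thmA}
For every $d\geq3$ the set $\E_d$ contains a half-line. If $d\geq7$, then every $\eta\geq100/d$ is the blow-up rate of a family of degree $d$ which is stable on the punctured disk, and for which $L(f_t)-\eta\log(1/|t|)$ extends harmonically to $t=0$. In particular, every positive real number belongs to $\E_d$ for all sufficiently large $d$.
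\end{thmA}

Thus irrational rates need not come with bifurcations or with a bad error term. The bound $d\geq3$ is sharp. In degree two at most one critical point can contribute an irrational number, and its possible itineraries are too few to fill an interval.

\begin{thmB}
The set $\E_2$ is uncountable and has Lebesgue measure zero. In particular, it contains transcendental numbers but no interval.
\end{thmB}

The non-archimedean dynamics of quadratic maps was described by Kiwi \cite{Ki}, and it was used in \cite{DG} to study local heights. The proof of Theorem~B follows that description, but we carry out directly the computations that we need.

We do not settle the case of algebraic families. The functions $u(t)$ below are convergent power series, and there is no reason to expect them to be algebraic. Whether a family defined over the function field of a curve can have an irrational rate is part of the rationality problem studied in \cite{DG}, and it remains open. Nor do we determine which small numbers belong to $\E_d$ for a fixed $d$.

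In Section~\ref{sec:prelim} we express the rate in terms of the critical orbits and compute it for the maps \eqref{eq:family} (see Theorem~\ref{thm:itin}). Section~\ref{sec:A} contains the proof of Theorem~A, and Section~\ref{sec:B} that of Theorem~B.

\section{Preliminaries}\label{sec:prelim}

This section has two parts. In Section~\ref{sec:weights} we recall how the rate is obtained from a sequence of weights attached to each critical orbit. In Section~\ref{sec:sing} we show that, for singular perturbations, these sequences can be prescribed.

\subsection{The rate and the critical orbits}\label{sec:weights}

Let $\K$ be the algebraically closed field of convergent Puiseux series in $t$, and let $\ord$ be the order of vanishing at $t=0$. A \emph{unit} is an element of order zero. The \emph{reduction} of a point $z\in\K\cup\{\infty\}$ is its limit $z(0)\in\wC$. A meromorphic family is a rational map over $\K$. Replacing $t$ by $t^N$ multiplies the rate by $N$. Hence the rate is defined for every rational map over $\K$, and it is invariant under conjugacy over $\K$.

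Let $f$ be such a map, of degree $d$. Choose a homogeneous lift $F$ whose coefficients have minimal order zero. Given $z\in\K\cup\{\infty\}$, choose homogeneous coordinates $Z$ for it with minimal order zero. The \emph{weight} $w(z)$ is the minimal order of the two coordinates of $F(Z)$. It is a rational number and $0\leq w(z)\leq\ord\Res F$, where $\Res F$ is the resultant. We set
\begin{equation}\label{eq:h}
h(z)=\sum_{n\geq0}\frac{w(f^n(z))}{d^{\,n+1}}.
\end{equation}
If the weights along the orbit of $z$ are eventually periodic, then $h(z)$ is rational.

We use two results of DeMarco. In both, $G_F=\lim d^{-n}\log\|F^n\|$ denotes the escape rate.

\begin{thm}[{\cite{DeM03}, \cite[Proposition 3.1]{DeM16}}]\label{thm:demarco}
\leavevmode
\begin{enumerate}[a)]
\item Let $F$ be a lift of a complex rational map $f$ of degree $d$, and write $\det DF(Z)=\prod_{j=1}^{2d-2}(Z\wedge C_j)$. Then
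$$L(f)=-\log d+\sum_j G_F(C_j)-\frac2d\log|\Res F|.$$
\item Let $F_t$ and $Z(t)\in\C^2\setminus\{0\}$ be holomorphic near $t=0$, with $\Res F_t\neq0$ for $t\neq0$. Let $\nu_n$ be the order of vanishing of $F_t^n(Z(t))$ at $t=0$. Then
$$G_{F_t}(Z(t))=\Big(\lim_{n\to\infty}\nu_n/d^n\Big)\log|t|+o(\log|t|).$$
\end{enumerate}
\end{thm}

\begin{lemma}\label{lem:rate}
Let $\kappa$ be the minimal order of the coefficients of $\det DF$. Then
$$\eta(f)=\frac2d\ord\Res F-\kappa-\sum_{c}h(c),$$
where the sum runs over the critical points of $f$, counted with multiplicity.
\end{lemma}

\begin{proof}
After replacing $t$ by a power, we may assume that all the data are meromorphic in $t$. By Gauss's lemma, $\det DF(Z)=t^\kappa\prod_j(Z\wedge C_j(t))$ with $C_j$ holomorphic and $C_j(0)\neq0$. If $C_j$ represents the critical point $c$, the corresponding orders satisfy $\nu_0=0$ and $\nu_{n+1}=d\nu_n+w(f^n(c))$. Hence $\nu_n/d^n\to h(c)$. Since $G_F(\lambda Z)=G_F(Z)+\log|\lambda|$, the formula follows from Theorem~\ref{thm:demarco}.
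\end{proof}

The following observation turns an interval of rates into a half-line.

\begin{lemma}\label{lem:half}
Suppose that $[\alpha,\beta]\subset\E_d$ with $\alpha<\beta$, and let $n\geq\alpha/(\beta-\alpha)$ be a positive integer. Then $[n\alpha,\infty)\subset\E_d$.
\end{lemma}

\begin{proof}
Replacing $t$ by $t^N$ shows that $[N\alpha,N\beta]\subset\E_d$ for every $N\geq1$. For $N\geq n$ we have $(N+1)\alpha\leq N\beta$, so consecutive intervals overlap.
\end{proof}

\subsection{Singular perturbations with prescribed itineraries}\label{sec:sing}

Let $g_u$ be a holomorphic family of rational maps of degree $D\geq2$, with $u$ in a neighbourhood of $0\in\C^s$, and write $g=g_0$. Fix distinct points $a_1,\dots,a_r\in\C$, which we call \emph{holes}, and positive integers $k_1,\dots,k_r$. We consider the maps $f_{t,u}$ of \eqref{eq:family} under the following hypotheses.

\begin{enumerate}
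\item[(H1)] For every $i$ we have $g(a_i)\neq\infty$ and $g'(a_i)\neq0$, and none of the points $g^n(a_i)$, $n\geq1$, is a hole.
\item[(H2)] There is a bounded Jordan domain $\Omega\subset\C$ which contains the holes and whose closure contains none of the points $g(a_i)$.
\item[(H3)] There are distinct simple critical points $c_1(u),\dots,c_s(u)$ of $g_u$, integers $N_j\geq1$ and indices $i(j)$ such that $g^{N_j}(c_j(0))=a_{i(j)}$, and the map
$$u\mapsto\big(g_u^{N_j}(c_j(u))\big)_{1\leq j\leq s}$$
is locally biholomorphic at $u=0$. The orbits of the other critical points of $g$ contain no hole.
\end{enumerate}

For small $t\neq0$ and small $u$, the map $f_{t,u}$ has degree $d=D+r$. We call $1,\dots,r$ the \emph{symbols}. If $g$ has an inverse branch $\varphi$, defined near $\overline\Omega$, with $\varphi(\overline\Omega)\subset\Omega\setminus\{a_1,\dots,a_r\}$, then we also admit the symbol $0$, and we put $k_0=0$. The main result of this section reads as follows.

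\begin{thm}\label{thm:itin}
Assume \textup{(H1)--(H3)}. For each $j=1,\dots,s$, let $\omega^j=(\omega^j_n)_{n\geq N_j}$ be any sequence of symbols with $\omega^j_{N_j}=i(j)$. Then there is a holomorphic germ $u(t)$, with $u(0)=0$, such that the family $f_t=f_{t,u(t)}$ has rate
\begin{equation}\label{eq:main}
\eta(f)=\frac1d\sum_{i=1}^rk_i-\sum_{j=1}^s\sum_{n\geq N_j}\frac{k_{\omega^j_n}}{d^{\,n+1}}.
\end{equation}
Moreover, for small $t\neq0$, the orbit under $f_t$ of the critical point which continues $c_j$ stays in $\Omega$ from time $N_j$ on.
\end{thm}

We first compute the contribution of the critical points created by the poles, which does not depend on $u(t)$. Afterwards we choose $u(t)$.

\begin{lemma}\label{lem:weights}
Assume \textup{(H1)}, let $u(t)$ be any holomorphic germ with $u(0)=0$, and let $f_t=f_{t,u(t)}$.
\begin{enumerate}[a)]
\item If the reduction of $z$ is not a hole, then $w(z)=0$ and $f(z)$ reduces to $g(z(0))$. If $z$ reduces to $a_i$, then $w(z)=\min\{\ord(z-a_i),k_i\}$.
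\item Exactly $2D-2$ critical points of $f$ reduce to critical points of $g$, with the same multiplicities in total, and
$$\eta(f)=\frac1d\sum_ik_i-{\sum_c}'h(c),$$
where the last sum runs over these $2D-2$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(P,Q)$ be a lift of $g_{u(t)}$ which is holomorphic in $t$ and whose resultant is a unit. In homogeneous coordinates $(z_1,z_2)$, put $\Pi=\prod_i(z_1-a_iz_2)$ and $\Pi_i=\Pi/(z_1-a_iz_2)$. Then
$$F=\Big(P\,\Pi+z_2Q\sum_it^{k_i}\Pi_i,\ Q\,\Pi\Big)$$
is a lift of $f$. At $t=0$ it equals $\Pi\cdot(P,Q)$, which proves the first assertion of \textit{a)}. Suppose that $z$ reduces to $a_i$. Then $Q(z,1)$ is a unit, because $g(a_i)\neq\infty$. So the second coordinate of $F(z,1)$ is $z-a_i$ times a unit. The first coordinate is the sum of a multiple of $z-a_i$ and of $t^{k_i}$ times a unit. This proves \textit{a)}.

At $t=0$ the first coordinate of $F$ has no common zero with $Q$. Its value at the zero $(a_i,1)$ of $\Pi$ has order $k_i$. By multiplicativity of the resultant, $\ord\Res F=\sum_ik_i$.

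Euler's identity shows that, at $t=0$,
$$\det DF=\frac dD\,\Pi^2\det D(P,Q).$$
Hence $\kappa=0$. Since the holes are not critical for $g$, exactly two critical points of $f$ reduce to each hole, and the remaining ones reduce to the critical points of $g$. Let $c$ be a critical point which reduces to $a_i$. It satisfies
$$\frac{t^{k_i}}{(c-a_i)^2}=g_{u(t)}'(c)-\sum_{l\neq i}\frac{t^{k_l}}{(c-a_l)^2},$$
and the right-hand side is a unit. Thus $\ord(c-a_i)=k_i/2$. It follows that $w(c)=k_i/2$ and that $f(c)$ reduces to $g(a_i)$. By (H1) and \textit{a)}, all the later weights vanish, so $h(c)=k_i/(2d)$. Statement \textit{b)} now follows from Lemma~\ref{lem:rate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:itin}]
We begin by attaching an inverse branch to each symbol. For $1\leq i\leq r$, write the equation $f_{t,u}(z)=y$ as
$$(z-a_i)\Big(y-g_u(z)-\sum_{l\neq i}\frac{t^{k_l}}{z-a_l}\Big)=t^{k_i}.$$
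For $t=0$, $u=0$ and $y\in\overline\Omega$, the point $z=a_i$ is a simple solution, by (H2). The implicit function theorem and the compactness of $\overline\Omega$ give a solution $z=\varphi_i(t,u,y)$ which is holomorphic for $(t,u)$ near $(0,0)$ and $y$ near $\overline\Omega$. It satisfies
\begin{equation}\label{eq:branch}
\varphi_i(t,u,y)=a_i+t^{k_i}\rho_i(t,u,y),
\end{equation}
where $\rho_i$ is holomorphic and does not vanish. If the symbol $0$ is admitted, the same theorem continues $\varphi$ to an inverse branch $\varphi_0(t,u,\cdot)$ of $f_{t,u}$, whose image stays away from the holes.

For $(t,u)$ small, all these maps send $\Omega$ into one compact subset of $\Omega$. Therefore they contract the hyperbolic metric of $\Omega$ by a uniform factor. Fix $y_0\in\Omega$. For any sequence of symbols $\omega=(\omega_n)_{n\geq N}$, the limit
$$x_\omega(t,u)=\lim_{n\to\infty}\varphi_{\omega_N}\circ\varphi_{\omega_{N+1}}\circ\dots\circ\varphi_{\omega_n}(y_0)$$
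is then uniform in $(t,u)$, and hence holomorphic. For $t\neq0$, the map $f_{t,u}$ sends $x_\omega$ to the point associated with the shifted sequence. If $\omega$ starts with $i\geq1$, then $x_\omega(0,u)=a_i$ for all $u$.

Each $c_j$ is simple and is not a hole, so it continues to a critical point $c_j(t,u)$ of $f_{t,u}$. By (H1), its orbit under $g$ meets no hole before time $N_j$. Hence $f_{t,u}^{N_j}(c_j(t,u))$ is holomorphic near $(0,0)$. Consider the system
$$f_{t,u}^{N_j}(c_j(t,u))=x_{\omega^j}(t,u),\qquad j=1,\dots,s.$$
For $t=0$ it reads $g_u^{N_j}(c_j(u))=a_{i(j)}$. By (H3) and the implicit function theorem, it has a holomorphic solution $u=u(t)$ with $u(0)=0$.

We finish by computing the weights for $f_t=f_{t,u(t)}$, using Lemma~\ref{lem:weights}. Along the orbit of $c_j(t,u(t))$ they vanish before time $N_j$. At time $n\geq N_j$ the orbit lies in the image of $\varphi_{\omega^j_n}$. If $\omega^j_n=i\geq1$, the weight is $k_i$ by \eqref{eq:branch}. If $\omega^j_n=0$, the reduction is not a hole and the weight is $0=k_0$. The critical points which reduce to the other critical points of $g$ have $h=0$, by (H3). This gives \eqref{eq:main}.
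\end{proof}

\section{Rates in degree at least three: proof of Theorem~A}\label{sec:A}

We apply Theorem~\ref{thm:itin} twice. In Section~\ref{sec:one} we add one pole to a map with $d-1$ free critical points, which works in every degree $d\geq3$. In Section~\ref{sec:three} we add three poles to a polynomial, which gives stable families and an explicit threshold.

\subsection{One pole}\label{sec:one}

Our starting point is the following consequence of the density and transversality theorems of Buff and Epstein. One takes for $G_0$ a strictly postcritically finite map, other than a flexible Latt\`es map, whose critical points are simple and not postcritical.

\begin{thm}[\cite{BE}]\label{thm:BE}
For every $D\geq2$ there are an integer $k\geq1$ and a holomorphic family $G_v$ of rational maps of degree $D$, with $v$ near $0\in\C^{2D-2}$, such that $G_v$ has simple critical points $c_j(v)$ and repelling periodic points $\alpha_j(v)\in\C$, holomorphic in $v$, with
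$$G_v^k(c_j(v))=\alpha_j(v)+v_j,\qquad j=1,\dots,2D-2.$$
\end{thm}

\begin{propo}\label{prop:base}
For every $D\geq2$ there is a family $g_u$ of degree $D$ which satisfies \textup{(H1)--(H3)} with $r=1$, $a_1=0$ and $s=D$, and for which the symbol $0$ is admitted.
\end{propo}

\begin{proof}
Let $G_v$ be as in Theorem~\ref{thm:BE}, and let $\mathcal P$ be the union of the critical orbits of $G_0$, including the critical points. This set is finite. The Julia set of $G_0$ is the whole sphere and all its cycles are repelling.

We first choose the hole. Let $p$ be a fixed point of $G_0$, and let $\Omega$ be a small round disk about $p$ in a linearizing coordinate. Then $G_0$ is injective near $\overline\Omega$, and the inverse branch $\varphi$ which fixes $p$ satisfies $\varphi(\overline\Omega)\subset\Omega$. After a change of coordinate we may assume that $\infty\notin\mathcal P\cup G_0(\overline\Omega)$. This only multiplies each $v_j$ by a non-vanishing function, so the form of Theorem~\ref{thm:BE} is restored by reparametrizing. Iterated preimages of any cycle are dense, so we can pick a strictly preperiodic point
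$$a\in\Omega\setminus\varphi(\overline\Omega)$$
which lands on a cycle disjoint from $\mathcal P$. By injectivity, $G_0(a)\notin\overline\Omega$. The orbit of $a$ avoids $\mathcal P$. Hence $a$ continues holomorphically to a point $a(v)$ which is strictly preperiodic and not critical for $G_v$. Moreover, since $a\notin\mathcal P$, every solution of $G_0^m(y)=a$ is simple.

Next we send $D$ critical points to the hole; note that $D\leq2D-2$. From now on we impose $v_j=0$ for $j>D$. Fix $j\leq D$, and let $\ell_j$ be the period of $\alpha_j$. On a small disk $B_j$ about $\alpha_j(0)$, the inverse branch $\psi_{j,v}$ of $G_v^{\ell_j}$ which fixes $\alpha_j(v)$ is a contraction, uniformly for small $v$. Choose $y_j\in B_j$ and $m_j\geq1$ with $G_0^{m_j}(y_j)=a$. Continue $y_j$ to a simple solution $y_j(v)$ of $G_v^{m_j}(y)=a(v)$, and put
$$y_{j,n}(v)=\psi_{j,v}^{\,n}(y_j(v)).$$
As $n\to\infty$, these functions converge to $\alpha_j(v)$ uniformly on a fixed neighbourhood of $v=0$. Therefore the maps
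$$\Phi_n(v)=\big(\alpha_j(v)+v_j-y_{j,n}(v)\big)_{1\leq j\leq D}$$
converge uniformly to the identity there. For large $n$, the map $\Phi_n$ has a zero $v^*$, as close to $0$ as we wish, at which it is locally biholomorphic.

Put $N_j=k+n\ell_j+m_j$. The map $G_v^{n\ell_j+m_j}$ sends $y_{j,n}(v)$ to $a(v)$ with non-zero derivative. Hence, near $v^*$, the function $G_v^{N_j}(c_j(v))-a(v)$ is the $j$-th coordinate of $\Phi_n$ times a non-vanishing function. For $j>D$, the orbit of $c_j(v^*)$ is finite and close to $\mathcal P$, so it avoids $a(v^*)$.

Finally, let $g_u$ be the conjugate of $G_{v^*+u}$ by the translation which takes $a(v^*+u)$ to $0$. We have just verified (H3). Hypothesis (H1) holds because the hole is strictly preperiodic, not critical and not a pole. Hypothesis (H2) and the existence of the branch $\varphi$ are open conditions, so they hold for the translate of $\Omega$ if $v^*$ is small enough.
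\end{proof}

\begin{proof}[Proof of the first statement of Theorem~A]
Let $d\geq3$ and $D=d-1$. We apply Theorem~\ref{thm:itin} to the family of Proposition~\ref{prop:base}, with $k_1=1$. The symbols are $0$ and $1$, and there are $d-1$ free critical points. Let $N=\max_jN_j$, and let $(s_n)_{n>N}$ be any sequence in $\{0,\dots,d-1\}$. Set $\omega^j_n=1$ for $N_j\leq n\leq N$. For $n>N$, set $\omega^j_n=1$ if $j\leq s_n$ and $\omega^j_n=0$ otherwise. By \eqref{eq:main},
$$\eta(f)=\beta-\sum_{n>N}\frac{s_n}{d^{\,n+1}},$$
where $\beta$ does not depend on $(s_n)$. Hence $[\beta-d^{-N-1},\beta]\subset\E_d$, and Lemma~\ref{lem:half} gives a half-line.
\end{proof}

\subsection{Three poles}\label{sec:three}

Here we use a theorem of Davis \cite{Da}: if $v_1,\dots,v_{D-1}$ are real numbers whose successive differences are non-zero and alternate in sign, then there is a real polynomial of degree $D$ with critical points $c_1<\dots<c_{D-1}$ and critical values $v_1,\dots,v_{D-1}$, in this order.

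\begin{proof}[Proof of the remaining statements of Theorem~A]
Let $d\geq7$, $D=d-3$ and $M=\lceil(D-1)/2\rceil$. We take three holes, with $a_i=k_i=i$ for $i=1,2,3$.

Fix $\nu\in\{0,\dots,M\}$. By Davis's theorem there is a real polynomial $g$ of degree $D$, with simple critical points $c_1,\dots,c_{D-1}$, which has $M$ local minima, takes the value $2$ at $\nu$ of them, takes the value $1$ at the other ones, and takes the value $3$ at every local maximum. Replacing $g(z)$ by $g(\Lambda z)$ with $\Lambda$ large, we may assume that
$$|g(z)|\geq5|z|\quad\text{and}\quad g'(z)\neq0\qquad\text{for }|z|\geq1.$$
Then (H1) holds, and (H2) holds with $\Omega=\{|z|<4\}$. Let $l_j$ be the polynomial of degree $D-2$ which equals $1$ at $c_j$ and $0$ at the other finite critical points, and set $g_u=g+\sum_ju_jl_j$. The derivative of $u\mapsto(g_u(c_j(u)))_j$ at $u=0$ is the identity, and the only other critical point of $g$ is the fixed point $\infty$. So (H3) holds with $s=D-1$ and $N_j=1$.

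Theorem~\ref{thm:itin} now gives the rates
$$\eta(f)=\frac6d-\sum_{n\geq1}\frac{s_n}{d^{\,n+1}},\qquad s_n=\sum_{j=1}^{D-1}\omega^j_n.$$
As $\nu$ varies, $s_1$ takes $M+1$ consecutive values. For each $n\geq2$ we may choose $s_n$ freely between $D-1$ and $3(D-1)$. This range contains $d$ consecutive integers, because $2(D-1)=2d-8\geq d-1$. Consequently these rates fill an interval $[\alpha,\beta]\subset[0,6/d]$ with
$$\beta-\alpha=\frac{M+1}{d^2}\geq\frac{d-2}{2d^2}\geq\frac1{3d}.$$
Then $\alpha\leq17/(3d)$, and Lemma~\ref{lem:half} applies with $n=17$. It shows that every $\eta\geq289/(3d)$, and in particular every $\eta\geq100/d$, is the rate of one of these families after replacing $t$ by a power.

It remains to check stability, which is not affected by this replacement. For small $t\neq0$ we have $|f_t(z)|\geq2|z|$ when $|z|\geq4$. The six critical points near the holes have critical values near the points $g(a_i)$, so their orbits tend to $\infty$ uniformly in $t$. The continuations of $c_1,\dots,c_{D-1}$ have orbits in $\Omega$, and $\infty$ is fixed. Thus each critical orbit forms a normal family in $t$, and the family is stable on a punctured disk. By \cite{DeM03}, the function $L(f_t)-\eta\log(1/|t|)$ is harmonic there. It is $o(\log|t|)$, so its singularity at $t=0$ is removable.
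\end{proof}

\section{Rates of quadratic families: proof of Theorem~B}\label{sec:B}

We first reduce the problem to singular perturbations of an affine map of finite order. Then we list the sequences of weights which a critical orbit can have, and deduce that $\E_2$ has measure zero. Lastly we realize uncountably many of these sequences.

\begin{lemma}\label{lem:normal}
Let $f$ be a quadratic rational map over $\K$ with irrational rate. Then $f$ is conjugate over $\K$ to
\begin{equation}\label{eq:quad}
f(z)=\lambda\Big(z+1+\frac{\varepsilon}{z}\Big),
\end{equation}
where $m=\ord\varepsilon>0$ and $\lambda(0)$ is a root of unity of order $q\geq2$.
\end{lemma}

\begin{proof}
The multipliers of the three fixed points satisfy $\lambda_1\lambda_2\lambda_3=\lambda_1+\lambda_2+\lambda_3-2$ (see \cite{Mi}), so one of them has non-negative order. If it is zero, then $f$ is conjugate to $z^2+c$ and has the rational rate $\max\{0,-\ord c\}/2$. Otherwise we place the corresponding fixed point at $\infty$ and its other preimage at $0$. This gives
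$$f(z)=\lambda(z+b+\varepsilon/z),\qquad\ord\lambda\leq0.$$
By rescaling $z$ we may assume that $\min\{\ord b,\ord\varepsilon\}=0$. The critical points are $\pm\sqrt\varepsilon$, and the critical values are $\lambda(b\pm2\sqrt\varepsilon)$. We use the lift
$$F=(z_1^2+bz_1z_2+\varepsilon z_2^2,\ \lambda^{-1}z_1z_2).$$

Suppose that $\ord\lambda<0$. A point of negative order has weight zero, and its image has negative order. So $h$ is rational on every orbit which reaches such a point. If $\ord\varepsilon>0$, then $b$ is a unit and both critical values have negative order. If $\ord\varepsilon=0$, then points of positive order are mapped to points of negative order. In this case an orbit which never reaches negative order consists of units, and its weights are all equal to $-\ord\lambda$. In all cases Lemma~\ref{lem:rate} gives a rational rate.

Hence $\ord\lambda=0$. If $\ord\varepsilon=0$, then the resultant is a unit, all weights vanish and the rate is again rational. So $m=\ord\varepsilon>0$ and $b$ is a unit, and a further rescaling makes $b=1$.

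Let $A(z)=\lambda(0)(z+1)$. If $z(0)\neq0$, then $w(z)=0$ and $f(z)$ reduces to $A(z(0))$. Both critical values reduce to $A(0)$. If $0$ were not periodic under $A$, all their weights would vanish and the rate would be rational. Finally, $0$ is periodic under $A$ exactly when $\lambda(0)$ is a root of unity other than $1$.
\end{proof}

From now on $f$ is as in Lemma~\ref{lem:normal}, so that $A$ has order $q$. With the above lift, $\ord\Res F=m$ and $\kappa=0$. Therefore
\begin{equation}\label{eq:qrate}
\eta(f)=m-h(\sqrt\varepsilon)-h(-\sqrt\varepsilon),
\end{equation}
and the weights are
\begin{equation}\label{eq:qweight}
w(z)=\min\{\ord z,m\}\ \text{ if }z(0)=0,\qquad w(z)=0\ \text{ otherwise}.
\end{equation}

We need the first return to the reduction $0$. Suppose that $0<\ord z<m$. Then $y=z+\varepsilon/z$ has positive order, and $f(z)=\lambda(1+y)$. The points $f(z),\dots,f^{q-1}(z)$ reduce to $A(0),\dots,A^{q-1}(0)$, which are finite and non-zero. Hence $f^q(z)$ is a holomorphic function of $y$ and of a root of $t$, and for $t=0$ this function is $A^q(y)=y$. We obtain
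\begin{equation}\label{eq:return}
f^q(z)=\delta+y(1+\rho),\qquad\ord\delta>0,\quad\ord\rho>0,
\end{equation}
where $\delta\in\K$ does not depend on $z$.

If $\ord\delta\geq m/2$, let $T\in\C$ be the reduction of $\delta/\sqrt\varepsilon$, and put
$$R(\zeta)=\zeta+T+\frac1\zeta.$$
By \eqref{eq:return}, if $\zeta\in\K$ is a unit, then $f^q(\sqrt\varepsilon\,\zeta)/\sqrt\varepsilon$ reduces to $R(\zeta(0))$. This is the parabolic rescaling limit of degenerating quadratic maps (see \cite{Ep,Ki}).

\begin{propo}\label{prop:blocks}
Let $f$ be as in \eqref{eq:quad}.
\begin{enumerate}[a)]
\item If $\ord\delta<m/2$, then $h$ is rational at both critical points.
\item If $\ord\delta\geq m/2$, then one of the critical points $\pm1$ of $R$ has an orbit which avoids $0$ and $\infty$. Along the orbit of the corresponding critical point of $f$, the weights repeat periodically the block $(m/2,0,\dots,0)$ of length $q$.
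\item If $\ord\delta\geq m/2$ and $c$ is a critical point with $h(c)$ irrational, then the sequence of weights of $c$ is a concatenation of the block $(m/2,0,\dots,0)$ of length $q$ and of blocks $(m,0,\dots,0)$ of lengths $1,\dots,q-1$.
\end{enumerate}
\end{propo}

\begin{proof}
Let $\ord\delta<m/2$, and let $c=\pm\sqrt\varepsilon$. By \eqref{eq:return} and induction, $f^{nq}(c)$ equals $n\delta$ plus terms of higher order, for every $n\geq1$. So the weights are eventually periodic, which proves \textit{a)}.

Assume now that $\ord\delta\geq m/2$. The point $\infty$ is a parabolic fixed point of $R$, so one of the critical points $\pm1$ lies in a parabolic basin. Its orbit stays in the Fatou set of $R$. It therefore avoids $\infty$, and also $0$, since $R(0)=\infty$. For the corresponding critical point $c$ of $f$, all the points $f^{nq}(c)$ have order $m/2$. This proves \textit{b)}.

For \textit{c)}, note that the weights of $c$ are not eventually periodic. In particular the orbit of $c$ contains infinitely many points which reduce to $0$. Let $z$ be one of them, and put $e=\ord z$.

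Suppose that $e<m$ and $e\neq m/2$. Then $\ord y=\min\{e,m-e\}<m/2$, and \eqref{eq:return} shows that $f^{nq}(z)$ has this same order for all $n\geq1$. The weights would be eventually periodic, so this case does not occur.

If $e=m/2$, the weight is $m/2$ and the next point which reduces to $0$ is $f^q(z)$.

If $e\geq m$, the weight is $m$. In this case $\varepsilon/z$ does not reduce to $0$, so $f(z)$ does not reduce to $A(0)$. Since $A^q$ is the identity and the orbit returns to the reduction $0$, the point $f(z)$ must reduce to $A^i(0)$ for some $2\leq i\leq q$. The return then takes $q-i+1$ steps, a number between $1$ and $q-1$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
We first show that $\E_2$ has measure zero. For a positive rational $m$ and an integer $q\geq2$, let $S_{q,m}$ be the set of sums $\sum_{n\geq0}2^{-n-1}w_n$, where $(w_n)$ is a concatenation of the blocks in Proposition~\ref{prop:blocks}~\textit{c)}. There is exactly one block of each length $j=1,\dots,q$. Hence the bounded set $S_{q,m}$ is the union of $q$ similar copies of itself, with ratios $2^{-1},\dots,2^{-q}$. These ratios add up to $1-2^{-q}$. Iterating, we cover $S_{q,m}$ by intervals of total length at most a constant times $(1-2^{-q})^n$, for every $n$. So $S_{q,m}$ has measure zero. By Lemma~\ref{lem:normal}, Proposition~\ref{prop:blocks} and \eqref{eq:qrate},
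$$\E_2\subset\mathbb Q\cup\bigcup_{q,m}(\mathbb Q-S_{q,m}),$$
which is a countable union of sets of measure zero.

We now show that $\E_2$ is uncountable. Take
$$f_{t,\tau}(z)=\lambda\Big(z+1+\frac{t^2}{z}\Big),\qquad\lambda=-1+\tau t,$$
so that $m=q=2$ and the critical points are $\pm t$. In the coordinate $z=t\zeta$, the second iterate is
$$R_{t,\tau}(\zeta)=\lambda\tau+\lambda^2\Big(\zeta+\frac1\zeta\Big)+\frac{t}{1+t(\zeta+1/\zeta)}.$$
This expression is holomorphic at $t=0$ for $\zeta\in\C\setminus\{0\}$, and $R_{0,\tau}(\zeta)=\zeta-\tau+1/\zeta$. Let $\xi=(1+i)/2$ and $\tau_0=(3-i)/2$. A direct computation gives
\begin{gather*}
R_{0,\tau_0}(1)=\xi,\qquad R_{0,\tau_0}(\xi)=0,\qquad R_{0,\tau_0}'(\xi)=1+2i,\\
\partial_\tau\big(R_{0,\tau}^2(1)\big)\big|_{\tau=\tau_0}=-2-2i.
\end{gather*}

Let $\Omega$ be a small disk about $\zeta=0$. For $(t,\tau)$ near $(0,\tau_0)$ we have two inverse branches on $\Omega$, holomorphic in all variables. The first is the branch $\varphi_0$ of $R_{t,\tau}^{-1}$ with values near $\xi$. The second solves $f_{t,\tau}(t\zeta)=t\zeta'$ for $\zeta$, that is,
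$$\zeta\,(t\zeta'/\lambda-t\zeta-1)=t.$$
The implicit function theorem gives a solution $\zeta=\varphi_1(\zeta')=-t(1+O(t))$, uniformly for bounded $\zeta'$. The maps $\psi_1=\varphi_1$ and $\psi_2=\varphi_1\circ\varphi_0$ send $\Omega$ into a fixed compact subset of $\Omega$, and they vanish identically when $t=0$. As in the proof of Theorem~\ref{thm:itin}, every sequence $\omega\in\{1,2\}^{\mathbb N}$ defines a holomorphic function
$$x_\omega(t,\tau)=\lim_{n\to\infty}\psi_{\omega_0}\circ\dots\circ\psi_{\omega_n}(0),\qquad x_\omega(0,\tau)=0.$$
By the value of the derivative in $\tau$ computed above, the equation $R_{t,\tau}^2(1)=x_\omega(t,\tau)$ has a holomorphic solution $\tau(t)$ with $\tau(0)=\tau_0$. Consider the family $f_t=f_{t,\tau(t)}$.

For this family $\ord\delta=1$ and $R=R_{0,\tau_0}$. The orbit of $1$ under $R$ meets $0$, so Proposition~\ref{prop:blocks}~\textit{b)} applies to the other critical point. It gives $h(-t)=2/3$. By \eqref{eq:qweight}, the weights of the critical point $t$ begin with $1,0,1,0$. They continue with the block $(2)$ for each symbol $1$ of $\omega$ and the block $(2,1,0)$ for each symbol $2$. Let $\sigma(\omega)=\sum_{n\geq0}2^{-n-1}w_n$, where $(w_n)$ is this concatenation of blocks. Then $h(t)=5/8+\sigma(\omega)/16$, and \eqref{eq:qrate} gives
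$$\eta(f)=\frac{17}{24}-\frac{\sigma(\omega)}{16}.$$
Finally,
$$\sigma(1\omega)=1+\frac{\sigma(\omega)}2,\qquad\sigma(2\omega)=\frac54+\frac{\sigma(\omega)}8.$$
These two contractions map $[10/7,2]$ onto its disjoint subintervals $[12/7,2]$ and $[10/7,3/2]$. Hence $\sigma$ is injective, and $\E_2$ is uncountable.
\end{proof}

\end{document}
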